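\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{cite}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{Proposition}[theorem]{Proposition}
\newtheorem{Question}[theorem]{Question}
\newtheorem{Corollary}[theorem]{Corollary}

\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\tr}{tr}

\title[Sums and products of operators]{Sums and products of self-adjoint and unitary operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given $n \in \mathbb{N}$ and a finite set $A$ of $n \times n$ Hermitian matrices, we prove that
\[ |A+A| + |A \cdot A| \gg |A|^{1+c}, \]
where both $c>0$ and the implicit constant are independent of $n$. The same holds for unitary matrices, and for bounded self-adjoint or unitary operators on any Hilbert space. This removes the dependence on the dimension from Chang's sum-product theorem for symmetric matrices. The proof rests on a bound for the number of zero products in an additive approximate group of operators, and on a fixed point argument which shows that a finite family of positive definite forms is far from being closed under addition.
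\end{abstract}

\maketitle

\section{Introduction}

The sum-product phenomenon asserts that a finite subset of a ring must grow under addition or under multiplication, unless there is an algebraic reason for it not to. To measure this growth, given finite subsets $A$ and $B$ of a ring, we write
\[ A+B = \{ a+b \ | \ a \in A, \ b \in B \} \ \ \text{and} \ \ A \cdot B = \{ ab \ | \ a \in A, \ b \in B\}. \]
Erd\H{o}s and Szemer\'{e}di \cite{ES1983} found some $c>0$ for which
\begin{equation} \label{sp}
|A+A| + |A \cdot A| \gg |A|^{1+c}
\end{equation}
holds for all finite $A \subseteq \mathbb{Z}$. Such an estimate is also available over $\mathbb{R}$, although Bloom--Sawin--Schildkraut--Zhelezov \cite{BSSZ2026} recently showed that $c$ cannot then be taken arbitrarily close to $1$.

For matrices, \eqref{sp} is false in general. If $x \neq 0$ and $x^2=0$, then the sumset and the product set of $\{ 1 + jx \ | \ 1 \leq j \leq N\}$ both have $2N-1$ elements. Chang proved two theorems in settings which exclude this example while allowing many zero divisors. In \cite{Ch2004}, she established \eqref{sp} in semisimple commutative Banach algebras, and so, in particular, for diagonal matrices, with an exponent that does not depend on their size. In \cite[Theorem B]{Ch2007}, she showed that for each $n$ there is some $c_n>0$ such that
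\begin{equation} \label{chang}
|A+A| + |A \cdot A| \gg_n |A|^{1+c_n}
\end{equation}
for all finite sets $A$ of $n \times n$ real symmetric matrices. The first result is uniform but commutative, and the second is noncommutative but not uniform. This leaves the following problem open.

\begin{Question} \label{qn}
Does \eqref{chang} hold with an exponent that is independent of $n$?
\end{Question}

Subsequent work has given stronger conclusions under further hypotheses. Solymosi--Vu \cite{SV2009} obtained the exponent $5/4$ for well-conditioned matrices whose non-zero differences are invertible, see also Solymosi--Wong \cite{SW2018}. Mudgal \cite{Mu2021} obtained an explicit exponent of the shape $1 + \delta/n$ for real diagonal matrices. Tao \cite{Ta2009} proved sum-product theorems with polynomial bounds in arbitrary rings, provided that few elements of $A-A$ are zero divisors, and he raised the problem of weakening this proviso. More recently, Krupi\'{n}ski--Machado \cite{KM2026} identified nilpotence as the obstruction to growth for approximate subrings, a setting in which sums of products are assumed to be under control. None of these answers Question \ref{qn}, where every element of $A-A$ may be singular and nothing is assumed about sums of products.

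Our main result gives an affirmative answer. It covers unitary matrices as well, and the dimension need not be finite.

\begin{theorem} \label{main}
There is an absolute constant $c>0$ with the following property. Let $A$ be a finite set of bounded operators on a complex Hilbert space, and suppose that the elements of $A$ are either all self-adjoint or all unitary. Then
\[ |A+A| + |A \cdot A| \gg |A|^{1+c}, \]
where the implicit constant is absolute.
\end{theorem}

By the Gelfand--Naimark theorem, the same estimate holds for self-adjoint or unitary elements of any $C^*$-algebra. Our constant $c$ is effective but small, and we have not tried to optimise it. Chang \cite{Ch2004} observed that it cannot exceed $1 - \log 2/\log 3$, even for diagonal matrices.

Theorem \ref{main} also yields an estimate for completely arbitrary sets of matrices, once products with adjoints are taken into account.

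\begin{Corollary} \label{rect}
For any $m,n \in \mathbb{N}$ and any finite set $A$ of $m \times n$ complex matrices, we have
\[ |A+A| + |\{ (ab^*, a^*b) \ | \ a,b \in A \}| \gg |A|^{1+c}. \]
\end{Corollary}

One might guess that Theorem \ref{main} only needs each element of $A$ to be diagonalisable, or only needs the set $A$ to be closed under taking adjoints. In fact, even these two conditions together do not give a uniform exponent.

\begin{Proposition} \label{ex}
For every $n \in \mathbb{N}$, there are arbitrarily large finite sets $A$ of $(n+1) \times (n+1)$ integer matrices such that $A$ is closed under transposition, each element of $A$ is diagonalisable over $\mathbb{R}$, and
\[ |A+A| + |A \cdot A| \ll_n |A|^{1 + 1/n}. \]
\end{Proposition}

We do not know whether Theorem \ref{main} extends to all sets of normal operators.

We now sketch the proof and the plan of the paper. Suppose first that $A$ is a large set of real numbers with few sums and few products. An argument in the style of Bourgain--Katz--Tao \cite{BKT2004} and Tao \cite{Ta2009} shows that each ratio of two elements of $A-A$ approximately preserves $A-A$, and conversely, that each number which approximately preserves $A-A$ is such a ratio. The positive ratios then form a finite set that is closed under addition, which is absurd, since this set has a largest element.

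For operators, this argument meets three difficulties. The first is that multiplication by an element of $A$ or of $A-A$ might collapse $A$ to a much smaller set. After some preliminaries in \S2, we address this in \S3, where we show that an additive approximate group $B$ with a small doubling constant contains not many more than $|B|$ pairs of normal operators with product zero. In \S5 we use this bound to find many elements of $A$ which act on $A-A$ in roughly the same way.

The second difficulty is that a finite set of positive operators has no largest element, and that we can only prove closure under addition on a large subspace. In \S4 we show that even this weak form of closure is impossible. We use Kakutani's theorem to find a random member of the family which is extremal with respect to its own matrix-valued median, and we use entropy to pass from dimensions to cardinalities. The third difficulty is that our ratios may have singular denominators. We therefore replace them by positive linear relations in \S6, where we finish the proof of Theorem \ref{main}. Corollary \ref{rect} and Proposition \ref{ex} are proved in \S7.

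\textbf{Notation}. We write $X \ll Y$ or $Y \gg X$ if $X \leq CY$ for some constant $C>0$, which is absolute unless a subscript indicates otherwise. Given $m \in \mathbb{N}$, we write $mB$ for the $m$-fold sumset $B + \dots + B$ and $m \cdot B$ for the dilate $\{mb \ | \ b \in B\}$. Throughout, $\cH$ is a complex Hilbert space and $\cB$ is the algebra of bounded operators on $\cH$. For $x \in \cB$ and $B \subseteq \cB$, we put $xB = \{ xb \ | \ b \in B\}$ and $Bx = \{ bx \ | \ b \in B\}$.

\section{Sumset estimates and normal operators}

We need two standard facts about sumsets, both of which may be found in \cite[Chapters 2 and 6]{TV2006}. The first is the Pl\"{u}nnecke--Ruzsa inequality.

\begin{lemma} \label{pr}
If $A$ is a finite subset of an abelian group and $|A+A| \leq K|A|$, then $|mA - nA| \leq K^{m+n}|A|$ for all $m,n \in \mathbb{N}$.
\end{lemma}

The second is Ruzsa's covering lemma.

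\begin{lemma} \label{cov}
If $S$ and $T$ are finite, non-empty subsets of an abelian group, then $S$ is covered by at most $|S+T|/|T|$ translates of $T-T$.
\end{lemma}

We call a finite set $B \subseteq \cB$ a \emph{$K$-approximate group} if $0 \in B = -B$ and $B+B$ is covered by at most $K$ additive translates of $B$. In this case, $mB$ is covered by at most $K^{m-1}$ translates of $B$. The image of $B$ under an additive map is again a $K$-approximate group, and the sum of two $K$-approximate groups is a $K^2$-approximate group. If $|A+A| \leq K|A|$, then Lemma \ref{pr} and Lemma \ref{cov}, with $S = 2A-2A$ and $T=A$, show that $A-A$ is a $K^5$-approximate group.

For a normal operator $x \in \cB$, let $P_x$ denote the orthogonal projection onto $(\ker x)^{\perp}$. We will often use the facts that $x = P_x x P_x$ and that, for every $j \in \mathbb{N}$,
\begin{equation} \label{normal}
\ker x^j = \ker x \ \ \text{and} \ \ \overline{x^j \cH} = P_x \cH .
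\end{equation}
In particular, left multiplication by $x$ is injective on $P_x \cB$, and right multiplication by $x$ is injective on $\cB P_x \supseteq \cB x$.

\section{Zero products in approximate groups}

The purpose of this section is to establish the following bound. Since every pair $(x,0)$ with $x$ normal is counted, the exponent of $|B|$ cannot be smaller than $1$.

\begin{Proposition} \label{zero}
Let $B \subseteq \cB$ be a $K$-approximate group, let $k \in \mathbb{N}$, and let $\mathcal{Z}$ be the set of pairs $(x,y) \in B \times B$ such that $x$ and $y$ are normal and $xy=0$. Then
\[ |\mathcal{Z}| \leq k K^{k+5} |B|^{1+1/k}. \]
\end{Proposition}

\begin{proof}
Given $1 \leq \lambda \leq k$ and $s \in \cB$, define
\[ F(\lambda, s) = \{ (x,y) \in \mathcal{Z} \ | \ x + \lambda y = s \}. \]
If $(x,y) \in F(\lambda,s)$, then $P_xP_y=0$. Hence $s$ is normal, it commutes with $x$, $P_x$ and $P_y$, and
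\begin{equation} \label{fibre}
P_s = P_x + P_y, \qquad x = sP_x, \qquad \lambda y = sP_y .
\end{equation}
In particular, an element $(x,y)$ of $F(\lambda,s)$ is determined by $P_x$.

We first select a value of $\lambda$ for each $(x,y) \in \mathcal{Z}$. Put
\[ W_{\lambda}(x,y) = \{ P_x x' P_y \ | \ (x',y') \in F(\lambda, x+\lambda y) \}. \]
Each element of this set commutes with $x + \lambda y$, and therefore lies in the linear space
\[ E_{\lambda} = \{ w \in P_x \cB P_y \ | \ xw = \lambda w y \}. \]
The spaces $E_1, \dots, E_k$ are linearly independent. Indeed, suppose that $w_1 + \dots + w_k=0$ with $w_\lambda \in E_\lambda$. Multiplying by $x^i$ on the left and by $y^{k-i}$ on the right gives $\sum_{\lambda} \lambda^i w_\lambda y^k = 0$ for $0 \leq i<k$. This is a Vandermonde system, so $w_\lambda y^k=0$ for every $\lambda$, and then $w_\lambda = w_\lambda P_y = 0$ by \eqref{normal}. It follows that
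\[ \prod_{\lambda=1}^k |W_\lambda(x,y)| = |W_1(x,y) + \dots + W_k(x,y)| \leq |kB| \leq K^k |B| . \]
Thus there is some $\lambda$ for which $|W_\lambda(x,y)| \leq K|B|^{1/k}$, and we then say that $(x,y)$ is \emph{$\lambda$-good}. As $x + \lambda y$ takes at most $|(k+1)B| \leq K^k|B|$ values, it remains to show that each set $F(\lambda,s)$ contains at most $K^5|B|^{1/k}$ pairs that are $\lambda$-good.

Fix $\lambda$ and $s$. Let $\mathcal{N}$ be a maximal family of $\lambda$-good pairs $(x,y) \in F(\lambda,s)$ whose projections $P_x$ are at mutual distance greater than $1/3$ in the operator norm. Any two orthogonal projections are at distance at most $1$, and $4^i/3 > 1 + 4 + \dots + 4^{i-1}$. Consequently, for each $j \in \mathbb{N}$, the sums $\sum_{i=0}^{j-1} 4^i P_{x_i}$ with $(x_i,y_i) \in \mathcal{N}$ are pairwise distinct. They remain distinct after left multiplication by $s$, and so \eqref{fibre} gives
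\[ |\mathcal{N}|^j \leq |B + 4 \cdot B + \dots + 4^{j-1} \cdot B| \leq K^{4j}|B| . \]
The last inequality follows by induction, since $Z \subseteq T+B$ implies $B + 4 \cdot Z \subseteq 4 \cdot T + 5B$, and $5B$ is covered by at most $K^4$ translates of $B$. Letting $j \to \infty$, we obtain $|\mathcal{N}| \leq K^4$.

Finally, fix $(x,y) \in \mathcal{N}$ and write $p = P_x$ and $q = P_y$. We claim that the map $(x',y') \mapsto px'q$ is injective on the set of $(x',y') \in F(\lambda,s)$ with $\|P_{x'}-p\| \leq 1/3$. Suppose that two such pairs, with projections $p'$ and $p''$, have the same image, and let $\delta = p'-p''$. By \eqref{fibre} we have $sp\delta q=0$, so $p \delta q=0$, and taking adjoints gives $q \delta p=0$. As $\delta = P_s \delta P_s$, this means that $\delta = p\delta p + q \delta q$. The identity $\delta = p'\delta + \delta p''$ now yields
\[ q \delta q - p \delta p = \delta - p\delta - \delta p = (p'-p)\delta + \delta(p''-p). \]
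The left hand side has norm $\|\delta\|$ and the right hand side has norm at most $2\|\delta\|/3$. Hence $\delta=0$, proving the claim. By the maximality of $\mathcal{N}$, the number of $\lambda$-good pairs in $F(\lambda,s)$ is therefore at most
\[ \sum_{(x,y) \in \mathcal{N}} |W_\lambda(x,y)| \leq K^5 |B|^{1/k}. \qedhere \]
\end{proof}

\section{Sums of positive definite forms and a fixed point argument}

Here we prove our substitute for the fact that a finite set of positive numbers has a largest element.

\begin{Proposition} \label{forms}
Let $X$ be a finite, non-empty subset of a finite-dimensional real vector space $V$, and let $\cQ$ be a finite, non-empty set of positive definite quadratic forms on $V$. Then there exist $q_1,q_2 \in \cQ$, possibly equal, with the following property. If $q_3 \in \cQ$ and $U \subseteq V$ is a subspace on which $q_1+q_2=q_3$, then $X$ meets at least $|X|^{1/16}$ cosets of $U$.
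\end{Proposition}

The proof has two ingredients. The first bounds the number of cosets from below by a weighted sum of dimensions. It is an instance of the familiar construction of a Harder--Narasimhan filtration, or of the principal partition of a submodular function, see \cite{Fu2005}.

\begin{lemma} \label{hn}
Let $X$ and $V$ be as above, with $|X| \geq 2$. Then there are subspaces $V_1, \dots, V_r \subseteq V$ and weights $\omega_1, \dots, \omega_r>0$ such that $\sum_j \omega_j \dim V_j = \log |X|$ and, for every subspace $U \subseteq V$,
\[ \log |\pi_U(X)| \geq \sum_{j=1}^r \omega_j \big( \dim V_j - \dim (U \cap V_j) \big), \]
where $\pi_U : V \to V/U$ is the quotient map.
\end{lemma}

\begin{proof}
Let $Y$ be uniformly distributed on $X$ and let $h = \log|X|$. Writing $H$ for Shannon entropy, we put $f(U) = h - H(\pi_U Y)$. The function $f$ is increasing, takes finitely many values, and satisfies $f(0)=0$ and $f(V)=h$. The variable $\pi_{U \cap W}Y$ carries the same information as the pair $(\pi_UY,\pi_WY)$, while $\pi_{U+W}Y$ is a function of either member of this pair. The submodularity of entropy therefore gives
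\begin{equation} \label{super}
f(U \cap W) + f(U+W) \geq f(U)+f(W).
\end{equation}

For $0 \leq t \leq h$, let $f_t(W) = f(W) - t \dim W$, and note that $f_t$ also satisfies \eqref{super}. Let $g_U(t)$ be the maximum of $f_t(W)$ over subspaces $W \subseteq U$. Then $g_U$ is the maximum of finitely many affine functions, $g_U(0)=f(U)$ and $g_U(h)=0$. For all but finitely many $t$, every maximiser $W$ has dimension $-g_U'(t)$.

Divide $[0,h]$ into finitely many intervals, of lengths $\omega_j>0$, such that on the $j$th interval the maximum $g_V(t)$ is attained by a fixed subspace $V_j$. Integrating $-g_V'$ gives $\sum_j \omega_j \dim V_j = h$. Now let $t$ lie in the $j$th interval and let $W \subseteq U$ attain $g_U(t)$. Since
\[ f_t(W \cap V_j) \geq f_t(W) + f_t(V_j) - f_t(W+V_j) \geq f_t(W), \]
the subspace $W \cap V_j$ attains $g_U(t)$ as well. Thus $-g_U'(t) \leq \dim(U \cap V_j)$ for all but finitely many such $t$, and integration gives $f(U) \leq \sum_j \omega_j \dim (U \cap V_j)$. The lemma follows, since $\log |\pi_U(X)| \geq H(\pi_UY) = h - f(U)$.
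\end{proof}

The second ingredient is a version of Proposition \ref{forms} for dimensions. When the forms are simultaneously diagonal, one may regard the coordinates as voters and the forms as candidates. The statement is then close to known results on small committees which no single candidate defeats by a large margin. Such committees are obtained from equilibrium distributions in \cite{JMW2020, CLRVW2025}, and via Kakutani's theorem in work of Song--Nguyen--Lin, see \cite{CRW2026}. We adapt this idea to forms that cannot be diagonalised together.

\begin{lemma} \label{fix}
Let $V$ and $\cQ$ be as above, let $V_1, \dots, V_r$ be subspaces of $V$ and let $\omega_1, \dots, \omega_r>0$. Then there exist $q_1,q_2 \in \cQ$ such that, whenever $q_1+q_2$ agrees with some $q_3 \in \cQ$ on a subspace $U$, we have
\[ \sum_{j=1}^r \omega_j \big( \dim V_j - \dim (U \cap V_j) \big) \geq \frac{1}{16} \sum_{j=1}^r \omega_j \dim V_j . \]
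\end{lemma}

\begin{proof}
We may assume that each $V_j$ is non-zero. Fix a basis of $V_j$, and let $q^{(j)}$ be the matrix of the restriction of a form $q$ to $V_j$. Inequalities between symmetric matrices will refer to the positive semidefinite order. Choose $0<\alpha<\beta$ with $\alpha I \leq q^{(j)} \leq \beta I$ for all $q \in \cQ$ and all $j$. Let $\mathcal{M}$ be the compact convex set of tuples $M=(M_1, \dots, M_r)$ of symmetric matrices of the corresponding sizes that satisfy $\alpha I \leq M_j \leq \beta I$. For $M \in \mathcal{M}$ and a positive definite form $q$ on $V$, define
\[ \Psi_M(q) = \sum_{j=1}^r \omega_j \tr \big( q^{(j)} (q^{(j)}+M_j)^{-1} \big). \]

Given $M \in \mathcal{M}$ and a probability measure $\mu$ on $\cQ$, consider the set of pairs $(M',\mu')$ in which
\[ M_j' = \tfrac{1}{2} \big( \E_{q \sim \mu} (q^{(j)}+M_j)^{-1} \big)^{-1} \qquad (1 \leq j \leq r) \]
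and $\mu'$ is a probability measure supported on the maximisers of $\Psi_M$ in $\cQ$. Inversion reverses the order on positive definite matrices, so $M' \in \mathcal{M}$. This correspondence has a closed graph and non-empty convex values, and hence has a fixed point $(M,\mu)$ by Kakutani's theorem \cite{Ka1941}. Both $\Psi_M$ and the fixed point equation are unaffected by a change of basis in $V_j$, so we may assume that every $M_j$ is the identity. Writing $\Psi = \Psi_M$, we then know that $\mu$ is supported on maximisers of $\Psi$ in $\cQ$ and that
\begin{equation} \label{median}
\E_{q \sim \mu} (I+q^{(j)})^{-1} = \tfrac{1}{2} I \qquad (1 \leq j \leq r).
\end{equation}

Let $q_1,q_2$ be independent samples from $\mu$. Fix $j$, and put $R_i = (I+q_i^{(j)})^{-1}$ and $T = R_1^{1/2}(I-R_2)R_1^{1/2}$. Then $q_2^{(j)} \geq I-R_2$ and $0 \leq T \leq I$, whence
\[ (I+q_1^{(j)}+q_2^{(j)})^{-1} \leq R_1^{1/2}(I+T)^{-1}R_1^{1/2} \leq R_1^{1/2}(I-T/2)R_1^{1/2} . \]
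Taking traces and using independence together with \eqref{median}, we get
\begin{align*}
\E \tr \big( R_1 - (I+q_1^{(j)}+q_2^{(j)})^{-1} \big) & \geq \tfrac{1}{2} \E \tr \big( R_1 (I-R_2) R_1 \big) = \tfrac{1}{4} \E \tr (R_1^2) \\
& \geq \tfrac{1}{4} \tr \big( (\E R_1)^2 \big) = \tfrac{1}{16} \dim V_j .
\end{align*}
Since $q^{(j)}(I+q^{(j)})^{-1} = I - (I+q^{(j)})^{-1}$, we may therefore fix $q_1,q_2$ in the support of $\mu$ such that
\begin{equation} \label{gain}
\Psi(q_1+q_2) \geq \max_{q \in \cQ} \Psi(q) + \frac{1}{16} \sum_{j=1}^r \omega_j \dim V_j .
\end{equation}

The $j$th trace in the definition of $\Psi(q)$ is the sum of $\lambda/(1+\lambda)$ over the eigenvalues $\lambda$ of $q^{(j)}$. The function $\lambda/(1+\lambda)$ is increasing and takes values in $[0,1]$. By Cauchy's interlacing theorem, restricting the form from $V_j$ to $U \cap V_j$, with the induced inner product, reduces this sum by an amount between $0$ and $\dim V_j - \dim(U \cap V_j)$. Hence, if $q_1+q_2=q_3$ on $U$, then
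\[ \Psi(q_1+q_2) \leq \Psi(q_3) + \sum_{j=1}^r \omega_j \big( \dim V_j - \dim (U \cap V_j) \big). \]
Comparing this with \eqref{gain} completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{forms}]
The case $|X|=1$ is trivial. Otherwise, we apply Lemma \ref{fix} to the subspaces and weights supplied by Lemma \ref{hn}, and obtain $\log|\pi_U(X)| \geq \frac{1}{16}\log|X|$.
\end{proof}

\section{Commensurable dilates}

In this section and the next, $A \subseteq \cB$ is a set of size $N \geq 1$ such that
\begin{equation} \label{hyp}
|A+A| \leq KN \ \ \text{and} \ \ |A \cdot A| \leq KN
\end{equation}
for some $K \geq 2$. We assume either that $A$ consists of self-adjoint operators and contains $0$, in which case we set $\sigma=1$, or that $A$ consists of unitary operators, in which case we set $\sigma=-1$. Thus $a^* = a^{\sigma}$ for all $a \in A$. We write $B = A-A$, which is a $K^5$-approximate group of size at most $K^2N$.

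Let $k$ be a natural number to be chosen at the end, and put
\[ L = K^k N^{1/k} . \]
We write $X \lesssim Y$ or $Y \gtrsim X$ if $X \leq L^C Y$ for an absolute constant $C$. It is important that $C$ does not depend on $k$. For finite $S,T \subseteq \cB$, we write $S \prec T$ if $S$ is covered by $\lesssim 1$ additive translates of $T$, and $S \sim T$ if $S \prec T \prec S$. The relation $S \prec T$ implies $|S| \lesssim |T|$, and it is preserved under left or right multiplication by an operator. Such relations may also be added and composed, which we will do only a bounded number of times.

In this notation, Proposition \ref{zero} shows that any $K^{10}$-approximate group of size $\lesssim N$ contains $\lesssim N$ pairs of normal operators with product zero. In the self-adjoint case, writing $z(x)$ for the number of $y \in B$ with $xy=0$, we thus have
\begin{equation} \label{ann}
\sum_{x \in B} z(x) \lesssim N .
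\end{equation}
Observe that each fibre of the map $b \mapsto xb$ on $A$ has at most $z(x)$ elements. Taking adjoints shows that the same holds for $b \mapsto bx$.

The next lemma follows the proof of the Katz--Tao lemma in \cite{Ta2009}, with \eqref{ann} taking the place of a hypothesis on zero divisors.

\begin{lemma} \label{kt}
There is a set $A_1 \subseteq A$ with $|A_1| \gtrsim N$ such that $aB \sim Bb$ and $|Bb| \gtrsim N$ for all $a,b \in A_1$.
\end{lemma}

\begin{proof}
There is a set $A_0 \subseteq A$ with $|A_0| \geq N/2$ such that, for each $a \in A_0$, left and right multiplication by $a$ have fibres of size $\lesssim 1$ on $A$. In the unitary case we take $A_0=A$, and in the self-adjoint case this follows from \eqref{ann}, since $A \subseteq B$. In particular, $|Bb| \geq |Ab| \gtrsim N$ for every $b \in A_0$.

Let $A' \subseteq A_0$ satisfy $|A'| \gtrsim N$. By the Cauchy--Schwarz inequality and \eqref{hyp}, the equation $aa'=b'b$ has $\gtrsim N^3$ solutions in $A'$, and so
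\[ \sum_{a,b \in A'} |aA \cap Ab| \gtrsim N^3 . \]
Each summand is at most $N$. Hence there are $\gtrsim N^2$ pairs $(a,b) \in A' \times A'$ for which the set $T = aA \cap Ab$ has size $\gtrsim N$. For such a pair, both $|aB+T|$ and $|Bb+T|$ are at most $|B+A| \leq K^3N$, while $T-T \subseteq aB \cap Bb$. Lemma \ref{cov} then gives $aB \sim Bb$.

Taking $A'=A_0$ and pigeonholing, we find $b_0 \in A_0$ and $A'' \subseteq A_0$ with $|A''| \gtrsim N$ such that $aB \sim Bb_0$ for all $a \in A''$. Taking $A'=A''$ instead, we find $a_0 \in A''$ and $A_1 \subseteq A''$ with $|A_1| \gtrsim N$ such that $a_0B \sim Bb$ for all $b \in A_1$. For $a,b \in A_1$, we conclude that $aB \sim Bb_0 \sim a_0B \sim Bb$.
\end{proof}

We fix such a set $A_1$. Every large subset of $A_1$ has a difference which does not collapse $B$.

\begin{lemma} \label{diff}
If $A_2 \subseteq A_1$ and $|A_2| \gtrsim N$, then $|wB| \gtrsim N$ for some $w \in A_2-A_2$.
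\end{lemma}

\begin{proof}
Fix $a' \in A_2$. In the self-adjoint case, \eqref{ann} provides some $w \in A_2-a'$ with $z(w) \lesssim 1$, and then $|wB| \geq |wA| \gtrsim N$.

In the unitary case, let $b' \in A_1$. The set $B' = a'^{-1}B + Bb'^{-1}$ is a $K^{10}$-approximate group, and $|B'| = |Bb'+a'B| \lesssim N$ by Lemma \ref{kt}. If $a,b \in A$ satisfy
\begin{equation} \label{triple}
(a-a')(b-b')=0,
\end{equation}
then $a'^{-1}a-1$ and $bb'^{-1}-1$ are normal elements of $B'$ with product zero. There are therefore $\lesssim N$ such pairs $(a,b)$. Summing over $b' \in A_1$ and averaging over $a \in A_2$, we find $a \in A_2$ for which \eqref{triple} has $\lesssim N$ solutions $(b,b') \in A_1 \times A_1$. With $w=a-a'$, the Cauchy--Schwarz inequality gives $|wB| \geq |wA_1| \gtrsim N$.
\end{proof}

We now fix an element $e \in A_1$, which need not be invertible, and define
\[ G_j = (A_1-A_1)e^j \qquad (j \geq 0), \]
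where $e^0=1$. The properties of these sets that we require are collected below.

\begin{lemma} \label{gj}
For every $j \geq 0$, the following hold, with implicit constants independent of $j$.
\begin{enumerate}
\item We have $Be^j \prec G_j$ and $2G_j \prec G_j$, as well as $N \lesssim |G_j| \lesssim N$.
\item If $j \geq 1$, then $|xG_j| = |xG_1|$ for every $x \in \cB$.
\item If $S \prec G_j$ and $|S| \gtrsim N$, then $G_j \prec S-S$.
\item If $a \in A_1$, then $aG_j \sim G_{j+1}$.
\item If $v \in 5G_1$, then $vG_j \prec G_{j+2}$ and $v^*G_{j+2} \prec G_{j+2+2\sigma}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (2) holds because right multiplication by $e$ is injective on $\cB e$. Since $|B+A_1| \leq K^3N$, Lemma \ref{cov} gives $B \prec G_0$. Hence $Be^j \prec G_j$ and $2G_j \subseteq (2B)e^j \prec G_j$. Also $N \lesssim |Be| \lesssim |G_1| \leq |G_0| \leq |B| \lesssim N$, which, together with (2), completes the proof of (1). In (3) we have $|G_j+S| \lesssim N$, so Lemma \ref{cov} applies.

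For (4), we note that $aG_0 \sim aB \sim Be \sim G_1$, and multiply on the right by $e^j$. As $a^*=a^\sigma$, part (4) implies that $a^*G_i \prec G_{i+\sigma}$ for all $a \in A_1$ and $i \geq 1$. Part (5) now follows from (1) and (4), because $v$ is a signed sum of ten operators of the form $ae$ with $a \in A_1$.
\end{proof}

\section{Proof of Theorem \ref{main}}

We keep the notation of \S5, and we begin by constructing the objects that play the role of positive ratios. A \emph{positive relation} is a closed linear subspace $\Gamma \subseteq \cH \times \cH$ such that $\langle \xi', \xi \rangle \geq 0$ for all $(\xi,\xi') \in \Gamma$. Its \emph{domain} is its projection to the first coordinate. For $(\xi,\xi') \in \Gamma$, we put
\[ \Gamma[\xi] = \langle \xi', \xi \rangle . \]
This does not depend on the choice of $\xi'$. Indeed, if $(0,\eta) \in \Gamma$, then $\langle \xi'+t\eta, \xi \rangle \geq 0$ for all $t \in \mathbb{C}$, which forces $\langle \eta,\xi \rangle=0$. Thus $\Gamma[\,\cdot\,]$ is a non-negative quadratic form on the domain, viewed as a real vector space.

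Call a pair $(u,v) \in G_1 \times 5G_1$ \emph{admissible} if the operator $s = u^*v$ is positive semidefinite, so that also $s = v^*u$. There are finitely many admissible pairs, and $(0,0)$ is one of them. For each, let $\Gamma_{u,v}$ be the closure of the subspace
\begin{equation} \label{rel}
\{ (\xi, vP_s\eta) \ | \ \xi,\eta \in \cH \ \text{and} \ P_sv^*\xi = s\eta \}.
\end{equation}
In finite dimensions, this is the graph of $vs^{+}v^*$, where $s^+$ is the pseudo-inverse of $s$. This is the classical formula for the Krein--von Neumann extension of a positive operator sending $u\eta$ to $v\eta$.

For $\xi,\eta$ as in \eqref{rel}, we have $\langle vP_s\eta,\xi \rangle = \langle \eta, s\eta \rangle \geq 0$, and so $\Gamma_{u,v}$ is a positive relation. Moreover, the condition in \eqref{rel} holds whenever $\xi = u\eta$. Hence the domain of $\Gamma_{u,v}$ contains $u\cH$, and
\begin{equation} \label{ratio}
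\Gamma_{u,v}[u\eta] = \langle v\eta, u\eta \rangle \qquad (\eta \in \cH).
\end{equation}

Our next lemma says that each of these relations approximately preserves $G_1$. The bound is uniform over admissible pairs, however degenerate $u$ may be.

\begin{lemma} \label{tame}
Let $(u,v)$ be admissible. Then $A_1$ can be partitioned into $\lesssim 1$ classes with the following property. Whenever $a$ and $a'$ lie in the same class, there is some $v' \in 2G_1$ such that
\begin{equation} \label{inrel}
\big( (a-a')e\zeta, \, v'\zeta \big) \in \Gamma_{u,v} \qquad (\zeta \in \cH).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=u^*v$, and put $l = 3-2\sigma$ and $m = 7+2\sigma$, so that $l,m \geq 1$. By Lemma \ref{gj}(5), we have $sG_j \prec G_{j+2+2\sigma}$ for every $j \geq 0$, and consequently
\begin{equation} \label{degrees}
s^2G_l \prec G_m, \qquad vsG_l \prec G_7, \qquad v^*G_7 \prec G_m .
\end{equation}

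Let $S_0 = \{ z \in 2G_m \ | \ sz=0 \}$ and $S = S_0 + s^2G_l$. By considering the largest fibre of the map $y \mapsto sy$ on $G_m$, we see that $|S_0| \geq |G_m|/|sG_m|$. On the other hand, \eqref{normal} and Lemma \ref{gj}(2) give $|s^2G_l| = |sG_l| = |sG_m|$. Since $S_0 \subseteq (1-P_s)\cB$ and $s^2G_l \subseteq P_s\cB$, it follows that
\[ |S| = |S_0| \, |s^2G_l| \geq |G_m| \gtrsim N . \]
We also have $S \prec G_m$, and so Lemma \ref{gj}(3) gives $G_m \prec S-S$.

The set $A_1e^7$ lies in a translate of $G_7$. In view of \eqref{degrees}, for each $a \in A_1$ we may therefore write
\[ v^*ae^7 = t_a + z_a + s^2y_a \ \ \text{and} \ \ vsy_a \in t_a' + G_7, \]
where $sz_a=0$ and $y_a \in 2G_l$, and where $(t_a,t_a')$ takes $\lesssim 1$ values. We partition $A_1$ according to the value of $(t_a,t_a')$.

Suppose that $a$ and $a'$ lie in the same class, and let $y = y_a-y_{a'}$. Then
\[ P_sv^*(a-a')e^7 = s^2y \ \ \text{and} \ \ vsy = v'e^6 \]
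for some $v' \in 2G_1$. Given $\theta \in \cH$, we take $\xi = (a-a')e^7\theta$ and $\eta = sy\theta$ in \eqref{rel}, and find that \eqref{inrel} holds for $\zeta = e^6\theta$. It also holds for $\zeta \in \ker e$, since both entries then vanish. By \eqref{normal}, the space $e^6\cH + \ker e$ is dense in $\cH$. As $\Gamma_{u,v}$ is closed, the lemma follows.
\end{proof}

We can now confront this with the results of \S4.

\begin{Proposition} \label{bound}
Under the hypotheses of \S5, we have $N \lesssim 1$.
\end{Proposition}

\begin{proof}
Let $V$ be the real linear span of $G_2$. As $V$ is finite-dimensional, there are vectors $\xi_1, \dots, \xi_r \in \cH$ such that $q_0(x) = \sum_i \|x\xi_i\|^2$ is positive definite on $V$. Given an admissible pair $(u,v)$, the expression $\sum_i \Gamma_{u,v}[x\xi_i]$ defines a non-negative quadratic form on the subspace of those $x \in V$ for which every $x\xi_i$ lies in the domain of $\Gamma_{u,v}$. We extend it to $V$ by composing with a linear projection onto this subspace, and then add $q_0$. Denote the resulting positive definite form by $q_{u,v}$.

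Apply Proposition \ref{forms} to $X=G_2$ and the family $\cQ$ of all these forms. Let $q_1,q_2$ be the forms that it provides, and let $\Gamma_1,\Gamma_2$ be relations from which they arise. The common refinement of the two partitions given by Lemma \ref{tame} has a class $A_2$ with $|A_2| \gtrsim N$. By Lemma \ref{diff}, there is some $w \in A_2-A_2$ with $|wB| \gtrsim N$. Put $u=we \in G_1$. By the choice of $A_2$, there exist $v_1,v_2 \in 2G_1$ such that $(u\eta, v_i\eta) \in \Gamma_i$ for $i=1,2$ and all $\eta \in \cH$. The operator $v = u+v_1+v_2$ lies in $5G_1$ and satisfies
\[ \langle v\eta,u\eta \rangle = \|u\eta\|^2 + \Gamma_1[u\eta] + \Gamma_2[u\eta] \geq 0 \qquad (\eta \in \cH). \]
Thus $(u,v)$ is admissible. Moreover, this identity and \eqref{ratio} show that $q_{u,v} = q_1+q_2$ on the subspace $U = V \cap u\cB$. Hence $G_2$ meets at least $|G_2|^{1/16}$ cosets of $U$.

We now bound the number of these cosets from above. As $B \prec G_0$, we have $|wG_0| \gtrsim N$. Next, $wG_0 \prec G_1$ by Lemma \ref{gj}, and right multiplication by $e$ is injective on each translate of $G_1$, so $|wG_1| \gtrsim N$. Since $G_1 \prec eG_0$, we deduce that
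\[ |uG_0| = |weG_0| \gtrsim |wG_1| \gtrsim N . \]
We also know that $uG_0 \prec G_2$, and so Lemma \ref{gj}(3) gives $G_2 \prec uG_0-uG_0 \subseteq u\cB$. Thus $G_2$ meets $\lesssim 1$ cosets of $u\cB$, and, being a subset of $V$, it meets $\lesssim 1$ cosets of $U$. We conclude that $N \lesssim |G_2| \lesssim 1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $A$ is non-empty, and we set
\[ K = 3\big(|A+A|+|A \cdot A|\big)/|A| . \]
In the self-adjoint case, we adjoin $0$ to $A$. This multiplies the sizes of the sumset and the product set by at most $3$, so the hypotheses of \S5 hold in either case. By Proposition \ref{bound}, there is an absolute constant $C \in \mathbb{N}$ such that $N \leq (K^kN^{1/k})^C$ for every $k \in \mathbb{N}$. Choosing $k=2C$ gives $N \leq K^{4C^2}$, which is the desired estimate with $c = 1/(4C^2)$.
\end{proof}

\section{Proof of Corollary \ref{rect} and Proposition \ref{ex}}

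Both remaining statements come from block matrices whose diagonal blocks vanish.

\begin{proof}[Proof of Corollary \ref{rect}]
For $a,b \in A$, we have
\[ \widehat{a} := \begin{pmatrix} 0 & a \\ a^* & 0 \end{pmatrix} \ \ \text{and} \ \ \widehat{a} \, \widehat{b} = \begin{pmatrix} ab^* & 0 \\ 0 & a^*b \end{pmatrix}. \]
The map $a \mapsto \widehat{a}$ is additive and injective, and its values are Hermitian. It remains to apply Theorem \ref{main} to $\{ \widehat{a} \ | \ a \in A\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{ex}]
Given $M \in \mathbb{N}$, let $A$ consist of the matrices
\[ a(x,y) = \begin{pmatrix} 0 & x^T \\ y & 0 \end{pmatrix} \qquad \big(x,y \in \{1, \dots, M\}^n\big). \]
This set is closed under transposition. The matrix $a(x,y)$ has a kernel of dimension $n-1$ and the two non-zero real eigenvalues $\pm (x^Ty)^{1/2}$, so it is diagonalisable over $\mathbb{R}$. We have $|A| = M^{2n}$ and $|A+A| \leq 4^n|A|$. Finally, $a(x,y)a(x',y')$ is block diagonal, with blocks $x^Ty'$ and $y(x')^T$. The first block takes at most $nM^2$ values and the second at most $M^{2n}$, so $|A \cdot A| \leq n|A|^{1+1/n}$.
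\end{proof}

\begin{thebibliography}{99}

\bibitem{BSSZ2026}
T. F. Bloom, W. Sawin, C. Schildkraut, D. Zhelezov, \emph{The sum-product conjecture is false for real numbers}, arXiv:2605.28781.

\bibitem{BKT2004}
J. Bourgain, N. Katz, T. Tao, \emph{A sum-product estimate in finite fields, and applications}, Geom. Funct. Anal. \textbf{14} (2004), 27--57.

\bibitem{Ch2004}
M.-C. Chang, \emph{A sum-product theorem in semi-simple commutative Banach algebras}, J. Funct. Anal. \textbf{212} (2004), 399--430.

\bibitem{Ch2007}
M.-C. Chang, \emph{Additive and multiplicative structure in matrix spaces}, Combin. Probab. Comput. \textbf{16} (2007), 219--238.

\bibitem{CLRVW2025}
M. Charikar, A. Lassota, P. Ramakrishnan, A. Vetta, K. Wang, \emph{Six candidates suffice to win a voter majority}, arXiv:2411.03390.

\bibitem{CRW2026}
M. Charikar, P. Ramakrishnan, K. Wang, \emph{An exposition of five candidates suffice for a majority}, arXiv:2606.14666.

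\bibitem{ES1983}
P. Erd\H{o}s, E. Szemer\'{e}di, \emph{On sums and products of integers}, Studies in Pure Mathematics, Birkh\"{a}user, Basel, 1983, 213--218.

\bibitem{Fu2005}
S. Fujishige, \emph{Submodular functions and optimization}, second edition, Elsevier, Amsterdam, 2005.

\bibitem{JMW2020}
Z. Jiang, K. Munagala, K. Wang, \emph{Approximately stable committee selection}, arXiv:1910.14008.

\bibitem{Ka1941}
S. Kakutani, \emph{A generalization of Brouwer's fixed point theorem}, Duke Math. J. \textbf{8} (1941), 457--459.

\bibitem{KM2026}
K. Krupi\'{n}ski, S. Machado, \emph{On the structure of approximate rings}, arXiv:2604.04581.

\bibitem{Mu2021}
A. Mudgal, \emph{Sum-product estimates for diagonal matrices}, arXiv:2005.13432.

\bibitem{SV2009}
J. Solymosi, V. Vu, \emph{Sum-product estimates for well-conditioned matrices}, Bull. Lond. Math. Soc. \textbf{41} (2009), 817--822.

\bibitem{SW2018}
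J. Solymosi, C. Wong, \emph{An application of kissing numbers in sum-product estimates}, arXiv:1709.08758.

\bibitem{Ta2009}
T. Tao, \emph{The sum-product phenomenon in arbitrary rings}, Contrib. Discrete Math. \textbf{4} (2009), no. 2, 59--82.

\bibitem{TV2006}
T. Tao, V. H. Vu, \emph{Additive combinatorics}, Cambridge University Press, Cambridge, 2006.

\end{thebibliography}

\end{document}
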